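\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\Ak}{\mathbf{A}_{\boldsymbol{\kappa}}}

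\title{Joint exceedances of random products by a change of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jan\ss en and Drees on the joint exceedances of $n$
products $\prod_{j=1}^m X_j^{a_{ij}}$ of independent heavy-tailed random variables with
arbitrary real exponents. After multiplication by a suitable weight, the normalized law of the
rescaled factors is a finite product measure, which converges weakly by the univariate Karamata
theorem. The normalized exceedance probability is the integral of a fixed bounded function with
respect to this measure. The limit formula and the regular variation of the products on
$(0,\infty)^n$ follow together, under the original assumptions.
\end{abstract}

\section{Introduction}

Linear models whose innovations have exponential type tails turn, after exponentiation, into
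products of powers of regularly varying random variables. Stochastic volatility processes with
gamma type log-volatilities are of this kind, and so are several factor models for credit risk.
The risk that $n$ such quantities are large at the same time is measured by
\begin{equation}\label{Eq:problem}
 P\Big(\prod_{j=1}^m X_j^{a_{ij}}>c_i x,\ 1\le i\le n\Big),\qquad x\to\infty,
\end{equation}
where $X_1,\dots,X_m$ are independent and non-negative, $a_{ij}\in\R$ and $c_i>0$.

For a single product with one dominant factor, the asymptotics of \eqref{Eq:problem} are given by
the lemma of \citet{Br65}. Its multivariate versions in \citet{BaDaMi02} and \citet{DaFaKl19}
treat random linear maps of a regularly varying vector, whereas the map in \eqref{Eq:problem} is
linear in the logarithms. \citet{JaDr16} found that \eqref{Eq:problem} is governed by a linear
program, and worked this out for non-negative exponents, mainly for $n=2$. The result for all $n$
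and real exponents is the main theorem of \citet{JaDr18}. Theirs is the only earlier proof of it
that we know.

The difficulty is the following. If $\bk$ solves the linear program, then the normalized law of
$(X_j/x^{\kappa_j})_{1\le j\le m}$ converges on sets where the coordinates with $\kappa_j>0$ stay
away from zero, but the event in \eqref{Eq:problem} need not be such a set. Jan\ss en and Drees
remove the remaining part by induction on the number of positive components of $\bk$. Along the
way they modify the matrix $(a_{ij})$, solve auxiliary linear programs, and use a multivariate
Karamata type statement. A further sequence of conditionings and truncations is needed to reach
the moment assumptions of the theorem.

We replace these steps by one change of measure. Each rescaled heavy-tailed factor $y$ receives
the weight $\min(y^{1-\eta},y^{1+\eta})$ with a small $\eta>0$, and each of the other factors
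receives the weight that its moment assumption allows. The weighted laws then converge weakly as
\emph{finite} measures, so that no mass escapes to the boundary. The equivalence of norms on
$\R^m$ shows that the reciprocal weight is bounded on the exceedance event, and the theorem
follows. We use only the univariate Karamata theorem and basic facts on weak convergence.

The ingredients have a history. The scaling by $x^{\kappa_j}$, the use of the dual solution and
the substitution that evaluates the constant are taken from \citet{JaDr18}, who also combine pure
power weights with Karamata's theorem in one of their auxiliary results. Exponential tilting at a
dominating point is standard in the theory of large deviations \citep{BaRa60,Ne83}. Making an
infinite limit measure finite by a weight is familiar from the theory of infinitely divisible
laws \citep[Chapter XVII]{Fe71}. Our contribution is the observation that a single two-sided
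weight, through inequality \eqref{Eq:key} below, settles the whole theorem.

Section~\ref{Sec:background} contains the definition of regular variation on $(0,\infty)^n$ and
the classical facts that we use. The theorem is stated and illustrated in Section~\ref{Sec:main}.
It is proved in Section~\ref{Sec:proof}, and two elementary lemmas are supplied in
Section~\ref{Sec:aux}.

\subsection*{Notations and conventions}
Vectors are columns and are set in bold. Inequalities, $\exp$ and $\ln$ act on them componentwise,
$\mathbf{e}_i$ is the $i$-th unit vector, and $\|\cdot\|$ is the $\ell^1$-norm. As in
\citet{JaDr18}, $0^0=1$, $0^a=\infty$ for $a<0$, and $\infty\cdot0=0$. We put $\ln 0=-\infty$, and
empty products equal one. For a measure $\rho$ and a function $w\ge0$, the measure with
$\rho$-density $w$ is written $w\rho$. We abbreviate $E(V1_B)$ by $E(V;B)$.

\section{Regular variation and weak convergence}\label{Sec:background}

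A random variable $X\ge0$ is regularly varying with index $-1$ if $\bar F(t)=P(X>t)$ is positive
and $\bar F(ty)/\bar F(t)\to 1/y$ as $t\to\infty$, for all $y>0$. In this case Karamata's theorem
\citep[Theorem 1.5.11]{BiGoTe87} states that, for $\eta>0$ and $t\to\infty$,
\begin{equation}\label{Eq:Karamata}
 \int_0^t y^{\eta}\bar F(y)\,dy\sim\frac{t^{1+\eta}\bar F(t)}{\eta},\qquad
 \int_t^\infty y^{-\eta}\bar F(y)\,dy\sim\frac{t^{1-\eta}\bar F(t)}{\eta}.
\end{equation}

For random vectors we use the notion of \citet{LiReRo14}, specialized to the open orthant and
scalar multiplication. Functions on $(0,\infty)^n$ are extended by zero to $[0,\infty]^n$.

\begin{definition}\label{Def:RV}
Let $\mu\ne0$ be a Borel measure on $(0,\infty)^n$ that is finite on $[\delta,\infty)^n$ for every
$\delta>0$, and let $c$ be a non-decreasing function that is regularly varying with index $\alpha$.
A random vector $\bY$ is \emph{regularly varying on $(0,\infty)^n$} with index $-\alpha$,
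normalizing function $c$ and limit measure $\mu$ if
\[
 c(x)\,E\big(g(\bY/x)\big)\to\int g\,d\mu,\qquad x\to\infty,
\]
for every bounded continuous $g\ge0$ on $(0,\infty)^n$ that vanishes outside some
$[\delta,\infty)^n$, $\delta>0$.
\end{definition}

Weak convergence of finite measures, denoted by $\Rightarrow$, means convergence of the integrals
of all bounded continuous functions. We need three of its standard properties
\citep[see][Section 2; the passage from probability measures to finite measures is by
normalization]{Bi99}.
\begin{itemize}
\item[(W1)] On $\R$, pointwise convergence of the distribution functions together with convergence
of the total masses implies weak convergence.
\item[(W2)] A finite product of weakly convergent measures on $\R$ converges weakly to the product
of the limits.
\item[(W3)] If $\nu_x\Rightarrow\nu$ on $\R^m$, then $\int f\,d\nu_x\to\int f\,d\nu$ for every
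bounded Borel function $f$ that is continuous $\nu$-almost everywhere.
\end{itemize}

\section{Joint extremal behavior of the products}\label{Sec:main}

Let $\bA=(a_{ij})\in\R^{n\times m}$ with $n\le m$, and let $\bY=(Y_1,\dots,Y_n)^T$ with
$Y_i=\prod_{j=1}^m X_j^{a_{ij}}$. Raising $X_j$ to the level $x^{y_j}$ has probability roughly
$x^{-y_j}$ and contributes the factor $x^{a_{ij}y_j}$ to $Y_i$. The most likely way to make all
products exceed $x$ should therefore be found from the linear program
\begin{equation}\label{Eq:LP}
 \text{minimize }\ \one^T\mathbf{y}\quad\text{subject to}\quad
 \mathbf{y}\ge\zero,\quad\bA\mathbf{y}\ge\one .
\end{equation}

\begin{theorem}[{\citealp[Theorem 3.3]{JaDr18}}]\label{Th:main}
Suppose that \eqref{Eq:LP} has a unique optimal solution $\bk$, and that $\bk$ has exactly $n$
positive components. Then the matrix $\Ak$ formed by the columns $j$ of $\bA$ with $\kappa_j>0$ is
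invertible. Put
\[
 \bl^T=\one^T\Ak^{-1},\qquad \bb^T=\bl^T\bA .
\]
Let $X_1,\dots,X_m$ be independent and non-negative. Assume that $X_j$ is regularly varying with
index $-1$ if $\kappa_j>0$, and that for some $\epsilon>0$
\begin{equation}\label{Eq:moments}
 E\big(X_j^{\beta_j+\epsilon}\big)<\infty\quad\text{and}\quad
 E\big(X_j^{\beta_j-\epsilon}\big)<\infty\qquad\text{if }\kappa_j=0 .
\end{equation}
Set
\[
 p(x)=\prod_{j:\kappa_j>0}P(X_j>x^{\kappa_j}),\qquad
 K=|\det\Ak|^{-1}\prod_{j:\kappa_j=0}E\big(X_j^{\beta_j}\big).
\]
Then, for all $c_1,\dots,c_n>0$,
\begin{equation}\label{Eq:limit}
 \lim_{x\to\infty}\frac{P(Y_i>c_ix,\ 1\le i\le n)}{p(x)}
 =K\prod_{i=1}^n\frac{c_i^{-\lambda_i}}{\lambda_i}.
\end{equation}
Moreover, unless $K=0$, the vector $\bY$ is regularly varying on $(0,\infty)^n$ with normalizing
function $1/p$, limit measure
\[
 \mu(d\mathbf{y})=K\prod_{i=1}^n y_i^{-\lambda_i-1}\,d\mathbf{y}
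\]
and index $-\sum_{j=1}^m\kappa_j=-\one^T\Ak^{-1}\one$.
\end{theorem}

\begin{remark}
We have $K=0$ only if some $X_j$ is zero almost surely. One of the products is then zero almost
surely, and \eqref{Eq:limit} reads $0=0$. Since limit measures are non-zero by definition, this
case is tacitly excluded from the last assertion in \citet{JaDr18} as well.
\end{remark}

The idea of the proof can be seen in a small example.

\begin{example}
Let $Y_1=X_1^2X_2$ and $Y_2=X_1X_2^2$, so that $\bk=\bl=(1/3,1/3)^T$. In the coordinates
$z_j=\ln(X_j/x^{1/3})$, the event $\{Y_1>x,\,Y_2>x\}$ is the cone
\[
 C=\{\bz\in\R^2: 2z_1+z_2>0,\ z_1+2z_2>0\}.
\]
The normalized law of $(z_1,z_2)$ approaches the infinite measure $e^{-z_1-z_2}d\bz$ locally. This
does not suffice, because neither coordinate is bounded below on $C$. However,
$z_1+z_2\ge\|\bz\|/3$ on $C$, so the weight $w(\bz)=\exp(z_1+z_2-\|\bz\|/3)$ is at least one there.
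By Lemma~\ref{Lem:weak} below, the normalized law multiplied by $w$ converges weakly to the finite
measure $e^{-\|\bz\|/3}d\bz$. Integrating the bounded function $1_C/w$ gives
\[
 \frac{P(Y_1>x,\,Y_2>x)}{P(X_1>x^{1/3})P(X_2>x^{1/3})}\to\int_C e^{-z_1-z_2}\,d\bz=3 .
\]
\end{example}

\section{Proofs and auxiliary results}

After a permutation of the columns, we may assume that $\kappa_j>0$ exactly for $j\le n$. We split
$\bz\in\R^m$ into $\bu=(z_j)_{j\le n}$ and $\bv=(z_j)_{j>n}$.

\subsection{Proof of Theorem \ref{Th:main}}\label{Sec:proof}

By Lemma~\ref{Lem:LP} below, $\Ak$ is invertible, $\bl>\zero$ and $\bA\bk=\one$. By definition,
$\beta_j=1$ for $j\le n$.

\medskip\noindent\emph{Step 1: Logarithmic coordinates.}
Suppose that $P(X_j=0)>0$. Then $\beta_j>0$: this is clear for $j\le n$, and for $j>n$ the second
condition in \eqref{Eq:moments} forces $\beta_j\ge\epsilon$. As $\beta_j=\sum_i\lambda_ia_{ij}$,
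some $a_{ij}$ is positive, and the corresponding $Y_i$ vanishes on $\{X_j=0\}$. Hence outcomes with
a zero factor contribute neither to the event $\{\bY>\zero\}$ nor to the moments in $K$.

Let $Z_j=\ln(X_j/x^{\kappa_j})$. If no factor is zero, then $\bZ\in\R^m$, and $\bA\bk=\one$ gives
\[
 \bY/x=T(\bZ),\qquad\text{where}\quad T(\bz)=\exp(\bA\bz).
\]
Define measures on $\R^m$ by
\[
 \rho_x(d\bz)=\frac{P(\bZ\in d\bz)}{p(x)},\qquad
 \rho(d\bz)=e^{-\one^T\bu}\,d\bu\prod_{j>n}P(\ln X_j\in dz_j).
\]
For fixed $\bv$, the substitution $\bu\mapsto\bs=\bA\bz$ has Jacobian $|\det\Ak|$, and
$\bl^T\bs=\bb^T\bz=\one^T\bu+\sum_{j>n}\beta_jz_j$. Integrating out $\bv$, we get
\[
 \rho\{\bz:\bA\bz\in B\}=K\int_B e^{-\bl^T\bs}\,d\bs
\]
for Borel sets $B\subset\R^n$. In other words, $\rho\circ T^{-1}=\mu$.

\medskip\noindent\emph{Step 2: The weight.}
The map $\bz\mapsto\sum_i\lambda_i|(\bA\bz)_i|+\epsilon\|\bv\|$ is a norm on $\R^m$, because it
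vanishes only if $\bv=\zero$ and $\Ak\bu=\zero$. All norms on $\R^m$ are equivalent, so there is an
$\eta\in(0,1)$ with
\[
 \eta\|\bu\|\le\sum_{i=1}^n\lambda_i|(\bA\bz)_i|+\epsilon\|\bv\|,\qquad\bz\in\R^m .
\]
Put
\[
 w(\bz)=\exp\big(\bb^T\bz-\eta\|\bu\|+\epsilon\|\bv\|\big).
\]
Since $\bb^T\bz=\sum_i\lambda_i(\bA\bz)_i$, we obtain for every $r\ge0$
\begin{equation}\label{Eq:key}
 \ln w(\bz)\ge\sum_{i=1}^n\lambda_i\big((\bA\bz)_i-|(\bA\bz)_i|\big)\ge-2r\|\bl\|
 \qquad\text{whenever }\bA\bz\ge-r\one .
\end{equation}

By independence, $w\rho_x$ is a product measure. For $j\le n$ its $j$-th factor is
\[
 e^{z-\eta|z|}\,\frac{P(\ln(X_j/x^{\kappa_j})\in dz)}{P(X_j>x^{\kappa_j})},
\]
which converges weakly to $e^{-\eta|z|}dz$ by Lemma~\ref{Lem:weak}. For $j>n$ the factor is
$e^{\beta_jz+\epsilon|z|}P(\ln X_j\in dz)$, which does not depend on $x$ and is finite by
\eqref{Eq:moments}. Thus (W2) yields
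\begin{equation}\label{Eq:weak}
 w\rho_x\Rightarrow w\rho,\qquad x\to\infty .
\end{equation}

\medskip\noindent\emph{Step 3: The limit.}
Let $g$ be a bounded Borel function on $(0,\infty)^n$ that is continuous $\mu$-almost everywhere and
vanishes outside $[e^{-r},\infty)^n$ for some $r\ge0$. The function $f=(g\circ T)/w$ is bounded by
\eqref{Eq:key}. It is continuous $\rho$-almost everywhere, because $T$ and $w$ are continuous and
$\rho\circ T^{-1}=\mu$. By \eqref{Eq:weak} and (W3),
\[
 \frac{E\big(g(\bY/x)\big)}{p(x)}=\int f\,d(w\rho_x)\;\longrightarrow\;
 \int f\,d(w\rho)=\int g\,d\mu .
\]
Taking for $g$ the indicator of $(c_1,\infty)\times\dots\times(c_n,\infty)$, whose boundary is a
Lebesgue null set, gives \eqref{Eq:limit}. Taking $g$ continuous gives the convergence in
Definition~\ref{Def:RV}. Finally, $1/p$ is non-decreasing and regularly varying with index
$\sum_j\kappa_j$, and this sum equals $\one^T\Ak^{-1}\one$ because $\bA\bk=\one$. \qed

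\subsection{Auxiliary results}\label{Sec:aux}

\begin{lemma}\label{Lem:LP}
Under the assumptions of Theorem~\ref{Th:main} on $\bA$, the matrix $\Ak$ is invertible,
$\bl>\zero$ and $\bA\bk=\one$.
\end{lemma}

\begin{proof}
Let $\bh\in\R^n\setminus\{\zero\}$ satisfy $\Ak\bh\ge\zero$. For small $t>0$ the vector
$\bk+t(\bh,\zero)$ is feasible for \eqref{Eq:LP} and differs from $\bk$, so uniqueness gives
$\one^T\bh>0$. This cannot hold for both $\bh$ and $-\bh$, so $\Ak$ has trivial kernel. The choice
$\bh=\Ak^{-1}\mathbf{e}_i$ now gives $\lambda_i=\one^T\bh>0$. If we had $(\bA\bk)_i>1$, then with the
same $\bh$ the vector $\bk-t(\bh,\zero)$ would be feasible for small $t>0$ and would have a smaller
objective value than $\bk$.
\end{proof}

\begin{lemma}\label{Lem:weak}
Let $X\ge0$ be regularly varying with index $-1$, and let $\eta\in(0,1)$. Then, as finite measures
on $\R$,
\[
 \nu_t(dz):=e^{z-\eta|z|}\,\frac{P(\ln(X/t)\in dz)}{P(X>t)}\;\Rightarrow\;e^{-\eta|z|}\,dz,
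 \qquad t\to\infty .
\]
\end{lemma}

\begin{proof}
Let $\bar F(t)=P(X>t)$. By Fubini's theorem and \eqref{Eq:Karamata},
\begin{align*}
 E(X^{1+\eta};X\le t)&=(1+\eta)\int_0^ty^\eta\bar F(y)\,dy-t^{1+\eta}\bar F(t)
   \sim t^{1+\eta}\bar F(t)/\eta,\\
 E(X^{1-\eta};X>t)&=(1-\eta)\int_t^\infty y^{-\eta}\bar F(y)\,dy+t^{1-\eta}\bar F(t)
   \sim t^{1-\eta}\bar F(t)/\eta .
\end{align*}
Since $\bar F(te^z)/\bar F(t)\to e^{-z}$, it follows that
\begin{align*}
 \nu_t((-\infty,z])&=\frac{E(X^{1+\eta};X\le te^z)}{t^{1+\eta}\bar F(t)}\to\frac{e^{\eta z}}{\eta},
   &&z\le0,\\
 \nu_t((z,\infty))&=\frac{E(X^{1-\eta};X>te^z)}{t^{1-\eta}\bar F(t)}\to\frac{e^{-\eta z}}{\eta},
   &&z\ge0 .
\end{align*}
These limits are the masses that $e^{-\eta|z|}dz$ gives to the same half-lines. Adding the two
relations at $z=0$ shows that the total masses converge. Hence so do the distribution functions, and
(W1) applies.
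\end{proof}

The proof of Theorem~\ref{Th:main} is complete. We close with a comment on two intermediate results
of \citet{JaDr18}, neither of which was used above. Numbers and statements refer to the arXiv
version.

\begin{remark}
(a) Their Proposition 4.1 allows the set $J=\{j:\kappa_j>0\}$ to have any size. It assumes that
$\bk$ is the unique solution of \eqref{Eq:LP}, that $\bA\bk=\one$, that $X_j$ is regularly varying
with index $-1$ for $j\in J$, and that $X_j\ge1$ with $E(X_j^{1-\delta})<\infty$ for $j\notin J$ and
all $\delta\in(0,1)$. With $\bu=(z_j)_{j\in J}$ and the product in the definition of $\rho$ taken
over $j\notin J$, it asserts that
\[
 P(\bY>x\one)/p(x)\to\rho\{\bz:\bA\bz>\zero\}<\infty .
\]
The same method proves this. Let $C=\{\bz:\bA\bz\ge\zero,\ z_j\ge0\text{ for }j\notin J\}$. For
$\bz\in C\setminus\{\zero\}$ and small $t>0$, the vector $\bk+t\bz$ is feasible, so $\one^T\bz>0$. In
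particular $-\mathbf{e}_j\notin C$ for $j\in J$, so these columns have a positive entry and zero
factors can be ignored as in Step~1. By compactness, there is an $\eta\in(0,1)$ such that
$w(\bz)=\exp(\one^T\bz-\eta\|\bz\|)\ge1$ on $C$. Lemma~\ref{Lem:weak} and the moment assumption give
$w\rho_x\Rightarrow w\rho$. Now apply (W3) to $f=1_{\{\bA\bz>\zero\}}\min(1,1/w)$. This function
equals $1_{\{\bA\bz>\zero\}}/w$ on the set $\{z_j\ge0,\ j\notin J\}$, which carries all the measures.
Its discontinuities lie in the hyperplanes $(\bA\bz)_i=0$. These are $\rho$-null, since
$\bA\bk=\one$ implies that each row of $\bA$ has a non-zero entry in a column $j\in J$.

(b) Their Proposition 4.4, the Karamata type statement used in the induction, asserts that the limit
in (a) stays finite when the indicator of the event is multiplied by
$\prod_j(X_j/x^{\kappa_j})^{b_j}$, for arbitrary $b_j\in[0,1)$. This needs a restriction on the
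$b_j$. Indeed, let $\bA=(1,1/2)$ and $P(X_j>t)=1/t$ for $t\ge1$, $j=1,2$. Then $\bk=(1,0)^T$, and for
$(b_1,b_2)=(0,3/4)$ we find
\[
 xE\big(X_2^{3/4};\,X_1X_2^{1/2}>x\big)=E\big(X_2^{3/4}\min(x,X_2^{1/2})\big)
 \to E\big(X_2^{5/4}\big)=\infty .
\]
The arguments above show that the validity of their Theorem 3.3 and Proposition 4.1 is not affected.
\end{remark}

\end{document}
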